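\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Operator preconditioning for generalized Stokes interface problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the saddle point systems produced by implicit time stepping of two-phase Stokes flow.
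We determine, up to geometric constants, the condition number of the two-phase Cahouet--Chabard
preconditioner as a function of both densities, both viscosities, the time step and the mesh size.
It is uniformly bounded when the heavier phase is also the more viscous one, and can be arbitrarily
large otherwise. We also construct a block-diagonal preconditioner that is robust in all these
parameters. It has one Robin term on the interface in each block, and needs neither fractional
operators nor a grad-div augmentation. Both results rest on a pressure norm that adds the
contributions of the two phases to that of a fictitious homogeneous background. The discrete
theory covers the lowest-order Taylor--Hood and MINI elements on fitted meshes.
\end{abstract}

\noindent\textbf{Key words.} operator preconditioning, two-phase flow, Cahouet--Chabard
preconditioner, uniform inf-sup condition, mixed finite elements.

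\smallskip
\noindent\textbf{MSC codes.} 65F08, 65F10, 65N30, 76D07

\section{Introduction}\label{sec:intro}

Implicit schemes for two immiscible incompressible fluids lead, at every time step, to a generalized
Stokes problem whose viscosity $\nu$ and density $\rho$ jump across an interface. The reaction term
is $\tau\rho u$, where $\tau$ is the inverse of the time step. The standard preconditioner for the
pressure Schur complement is
\begin{equation}\label{eq:CC}
  C=\nu I+\tau\bigl(-\dv\rho^{-1}\nabla\bigr)^{-1},
\end{equation}
with Neumann boundary conditions. It was proposed by Cahouet and Chabard~\cite{CC} for a single
fluid, and extended to two phases by Olshanskii, Peters and Reusken~\cite{OPR}. It underlies the
variable-coefficient Stokes and Navier--Stokes solvers of~\cite{Cai,Bootland}.

For a single fluid, the robustness of~\eqref{eq:CC} is well understood~\cite{BP,MW04,MSW}. For two
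phases and $\tau=0$, bounds independent of the viscosity jump are proved in~\cite{OR}. The abstract
theory of~\cite{OPR} addresses uniformity in $\tau$, and~\cite{GLOR} proves robustness of an
unfitted variant in the mesh size $h$, the interface position, and
$\tau\in[0,c]\cup[c'h^{-2},\infty)$. To our knowledge, it has remained open since~\cite{OPR}
whether~\eqref{eq:CC} is uniform in $\tau$ and in both jumps at once, either before or after
discretization.

We answer this question with an idea that Feder~\cite{Feder} introduced for fictitious domain
formulations of scalar interface problems. There, the multiplier is measured by the sum of a
background and a subdomain dual norm, and an extension argument reduces this sum to a single
second-order operator. Our multiplier is the pressure, and our background is a fictitious fluid that
fills the whole domain and has the larger viscosity and the larger density. It enters only the
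norms, so the discretization is unchanged.

Label the phases so that $\rho_1\le\rho_2$, and scale the domain to unit diameter. For every
partition into two Lipschitz domains, we prove that the condition number obtained
with~\eqref{eq:CC} is bounded above and below by geometric multiples of
\begin{equation}\label{eq:K}
  K\coloneqq1+\min\biggl\{\frac{\rho_2}{\rho_1},\ \sqrt{\frac{\nu_1}{\nu_2}},\
  \sqrt{\frac{\tau\rho_2}{\nu_2}}\biggr\}
\end{equation}
(Theorem~\ref{thm:cc}). Thus~\eqref{eq:CC} is uniform if density and viscosity are ordered in the
same way, as for air and water, but not in general. The positive statement carries over to
shape-regular fitted meshes. On quasi-uniform meshes we obtain a two-sided formula that includes
$h$ (Theorem~\ref{thm:cch}). Its worst case over $\tau$ is
$1+\min\{\rho_2/\rho_1,\nu_1/\nu_2\}$, without the square root.

The same norms remove the defect. We let the pressure Laplacian in~\eqref{eq:CC} act on functions
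that may jump across the interface, penalize the jump with weight $1/\gamma$, and add a term of
weight $\gamma$ on the normal velocity to the velocity block. Here
\[
  \gamma=\min\bigl\{\tau\rho_{\max},\ \sqrt{\tau\rho_{\max}\nu_{\max}}\bigr\}.
\]
For polyhedral or smooth interfaces the resulting preconditioner is uniform in all five physical
parameters (Theorem~\ref{thm:cont}). Its discrete version is also uniform in the mesh size on
shape-regular meshes (Theorem~\ref{thm:disc}).

The regime in which~\eqref{eq:CC} fails resembles Stokes--Darcy coupling. For that model, robust
preconditioners have been built from fractional interface operators~\cite{BKKM} and, in mixed
formulations, without them~\cite{BHW,HKLR}; in~\cite{BHW} this is achieved by including the
divergence in the velocity norm. Robin terms are familiar from Schwarz methods for the same
model~\cite{DG}, and pressure Laplacians with interface terms arise in unfitted
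discretizations~\cite{GLOR}.

Section~\ref{sec:problem} states the problem. Section~\ref{sec:operator} contains the continuous
theory and Section~\ref{sec:fem} the finite element theory. Section~\ref{sec:conclusions} discusses
the scope of the results. Two technical lemmas are proved in Appendix~\ref{sec:aux}.

\section{Problem and operator form}\label{sec:problem}

\subsection{Notation}
We write $(\cdot,\cdot)_D$ and $\norm{\cdot}_{0,D}$ for the inner product and norm of $L^2(D)$, and
$\norm{\cdot}_{1,D}$, $|\cdot|_{1,D}$ for the norm and seminorm of $H^1(D)$. For a length $t>0$ we set
\[
  \tn{w}_{t,D}^2\coloneqq t^{-1}\norm{w}_{0,D}^2+t\,|w|_{1,D}^2 .
\]
The open ball with center $x$ and radius $s$ is $U(x,s)$, and $\eps(v)$ is the symmetric gradient
of $v$. The relation $x\lesssim y$ means $x\le cy$, where $c$ depends only on the domains and, for
finite elements, on the shape regularity of the mesh and on its quasi-uniformity when that is
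assumed. We write $x\simeq y$ if $x\lesssim y\lesssim x$. Suprema of quotients are taken over
arguments with nonzero denominator.

\subsection{Generalized Stokes interface problem}
Let $\Om,\Om_1,\Om_2\subset\R^d$, $d\in\{2,3\}$, be bounded connected Lipschitz domains with
$\Om_1\cap\Om_2=\emptyset$, $\overline\Om=\overline\Om_1\cup\overline\Om_2$ and
$\operatorname{diam}\Om=1$. The interface $\Gamma=\Om\cap\partial\Om_1=\Om\cap\partial\Om_2$ may
reach $\partial\Om$. Its unit normal $n$ points out of $\Om_1$. The functions $\nu$ and $\rho$ take
positive constant values $\nu_i$ and $\rho_i$ on $\Om_i$. We assume $\tau>0$, put
$\sigma_i\coloneqq\tau\rho_i$, and label the phases so that
\[
  \sigma_1\le\sigma_2 .
\]
Let $V=H_0^1(\Om)^d$, $Q=L^2(\Om)/\R$, and
\[
  a(u,v)=\sum_{i=1}^2\bigl[\nu_i(\eps(u),\eps(v))_{\Om_i}+\sigma_i(u,v)_{\Om_i}\bigr],
  \qquad b(v,p)=-(p,\dv v)_\Om .
\]

\begin{problem}\label{prob:weak}
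Given $f\in V^*$, find $(u,p)\in V\times Q$ such that
\[
  a(u,v)+b(v,p)=\langle f,v\rangle\quad\forall v\in V,\qquad b(u,q)=0\quad\forall q\in Q .
\]
\end{problem}

The associated operator and its Schur complement are
\[
  \mathcal A=\begin{bmatrix}A&B^*\\B&0\end{bmatrix},\qquad S=BA^{-1}B^*,\qquad
  \norm{p}_S^2\coloneqq\langle Sp,p\rangle=\sup_{v\in V}\frac{b(v,p)^2}{a(v,v)} .
\]
We regard $q=(q_1,q_2)\in\widehat H\coloneqq H^1(\Om_1)\times H^1(\Om_2)$ as a function on $\Om$,
and write $\jump q=q_1-q_2$ on $\Gamma$. Then $H^1(\Om)$ is the subspace on which $\jump q=0$.
Integration by parts gives, for $p\in L^2(\Om)$, $q\in\widehat H$ and $v\in V$,
\begin{equation}\label{eq:green}
  (p,\dv v)_\Om=(p-q,\dv v)_\Om-\sum_{i=1}^2(\nabla q_i,v)_{\Om_i}+(\jump q,v\cdot n)_\Gamma .
\end{equation}

\subsection{The Cahouet--Chabard norm}
Define
\begin{equation}\label{eq:J}
  J_i(p,q)\coloneqq\nu_i^{-1}\norm{p-q}_{0,\Om_i}^2+\sigma_i^{-1}|q|_{1,\Om_i}^2,\qquad
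  J\coloneqq J_1+J_2,\qquad \norm{p}_C^2\coloneqq\min_{q\in H^1(\Om)}J(p,q).
\end{equation}
We identify $Q^*$ with the functions $g\in L^2(\Om)$ of mean zero. The squared dual norm of $g$ is
obtained by maximizing independently over $p-q$ and $q$:
\begin{equation}\label{eq:dual}
  \sup_{p}\bigl[2(g,p)_\Om-\norm p_C^2\bigr]
  =(\nu g,g)_\Om+\sup_{q\in H^1(\Om)}\Bigl[2(g,q)_\Om-\sum_{i=1}^2\sigma_i^{-1}|q|_{1,\Om_i}^2\Bigr]
  =(g,Cg)_\Om .
\end{equation}
Hence $C\colon Q^*\to Q$ is the Riesz map of $\norm\cdot_C$, and
\begin{equation}\label{eq:kappa}
  \kappa(CS)=\frac{\lambda_{\max}}{\lambda_{\min}},\qquad
  \lambda_{\min}=\inf_{0\neq p\in Q}\frac{\norm p_S^2}{\norm p_C^2},\qquad
  \lambda_{\max}=\sup_{0\neq p\in Q}\frac{\norm p_S^2}{\norm p_C^2}.
\end{equation}
Since $|\dv v|\le\sqrt d\,|\eps(v)|$, formula~\eqref{eq:green} shows that $\lambda_{\max}\le d$.
The difficulty lies in $\lambda_{\min}$.

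\section{Operator based preconditioning}\label{sec:operator}

The fictitious background fluid carries the index $0$:
\[
  \Om_0\coloneqq\Om,\qquad \nu_0\coloneqq\max\{\nu_1,\nu_2\},\qquad \sigma_0\coloneqq\sigma_2 .
\]
Each of the three fluids has a boundary layer width $\delta_i\coloneqq(\nu_i/\sigma_i)^{1/2}$. We set
\begin{equation}\label{eq:gamma}
  \ell\coloneqq\min\{1,\delta_0\},\qquad\gamma\coloneqq\sigma_0\ell,
  \qquad\text{so that}\quad \gamma/\ell=\sigma_0,\quad\gamma\ell\le\nu_0 .
\end{equation}
With $J_0$ defined as in~\eqref{eq:J}, we equip $V$ and $Q$ with the norms
\begin{align}
  \norm v_V^2&\coloneqq a(v,v)+\gamma\norm{v\cdot n}_{0,\Gamma}^2,\label{eq:Vnorm}\\
  \norm p_Q^2&\coloneqq\norm p_{(0)}^2+\norm p_{(1)}^2+\norm p_{(2)}^2,\qquad
  \norm p_{(i)}^2\coloneqq\min_{q\in H^1(\Om_i)}J_i(p,q).\label{eq:Qnorm}
\end{align}
Each summand in~\eqref{eq:Qnorm} is the Cahouet--Chabard norm of a single fluid.

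\subsection{Preliminaries}

\begin{lemma}[Extension, Korn and trace inequalities]\label{lem:standard}
Let $i\in\{1,2\}$ and $0<t\le s\le1$.
\begin{enumerate}
\item[(a)] There is a linear extension $E_i\colon H^1(\Om_i)\to H^1(\R^d)$, independent of $s$, with
$\tn{E_iw}_{s,\R^d}\lesssim\tn w_{s,\Om_i}$.
\item[(b)] Every $v\in H^1(\Om_i)^d$ satisfies
$|v|_{1,\Om_i}\lesssim\norm{\eps(v)}_{0,\Om_i}+\norm v_{0,\Om_i}$. Moreover, $v=r+w$ on $\Om_i$,
where $r$ is a rigid motion and $\norm w_{1,\R^d}\lesssim\norm{\eps(v)}_{0,\Om_i}$.
\item[(c)] With $\Gamma_t=\{x:\dist(x,\Gamma)<t\}$, every $w\in H^1(\Om_i)$ satisfies
\[
  \norm w_{0,\Gamma}^2+t^{-1}\norm w_{0,\Om_i\cap\Gamma_t}^2\lesssim\tn w_{s,\Om_i}^2 .
\]
\item[(d)] For $w\in H^1(\R^d)$ and $x\in\R^d$, we have
$\inf_{c\in\R}\norm{w-c}_{0,\Gamma\cap U(x,s)}^2\lesssim s\,|w|_{1,U(x,2s)}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stein's extension~\cite{Stein} is bounded in $L^2$ and in $H^1$, which gives (a). Part (b) is Korn's
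second inequality~\cite{Nitsche} and its version modulo rigid motions, followed by (a). Integration
along vertical lines in the Lipschitz charts bounds the left side of (c) by a multiple of
$\norm{w^2}_{W^{1,1}(\Om_i)}\lesssim\norm w_{0,\Om_i}\norm w_{1,\Om_i}$, and Young's inequality
gives (c). For (d), let $c$ be the mean of $w$ on $U(x,2s)$. Apply (c) to $\chi(w-c)$, where $\chi$
is a cutoff between the two balls, and use Poincar\'e's inequality on the larger ball.
\end{proof}

The next result and its proof are due to Mardal, Sch\"oberl and Winther~\cite{MSW}. We recall the
argument because we need all values of $\nu_i/\sigma_i$.

\begin{lemma}[Single fluid]\label{lem:single}
For $i=0,1,2$ and $p\in L^2(\Om_i)$,
\[
  \norm p_{(i)}^2\lesssim\sup_{v\in H_0^1(\Om_i)^d}
  \frac{(p,\dv v)_{\Om_i}^2}{\nu_i|v|_{1,\Om_i}^2+\sigma_i\norm v_{0,\Om_i}^2}.
\]
\end{lemma}

\begin{proof}
On a bounded Lipschitz domain $D$, the Bogovski\u{\i} operator maps each $g\in L^2(D)$ of mean zero
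to a field $v\in H_0^1(D)^d$ with
\[
  \dv v=g,\qquad |v|_{1,D}\lesssim\norm g_{0,D},\qquad
  \norm v_{0,D}\lesssim\sup_{\phi\in H^1(D)}\frac{(g,\phi)_D}{|\phi|_{1,D}};
\]
see~\cite{CM} and~\cite[Section~3]{MSW}. Let $q$ minimize $J_i(p,\cdot)$, and take $D=\Om_i$ and
$g=\nu_i^{-1}(p-q)$. Then $(g,\phi)_D=\sigma_i^{-1}(\nabla q,\nabla\phi)_D$ for all
$\phi\in H^1(D)$. In particular $g$ has mean zero and $(p,g)_D=\norm p_{(i)}^2$. The bounds above
give $\nu_i|v|_{1,D}^2+\sigma_i\norm v_{0,D}^2\lesssim\norm p_{(i)}^2$, and the claim follows.
\end{proof}

\subsection{The pressure block}

The norm~\eqref{eq:Qnorm} involves three separate minimizations. We show that it is equivalent to
\begin{equation}\label{eq:robin}
  \norm p_\gamma^2\coloneqq\min_{q\in\widehat H}
  \Bigl[J(p,q)+\gamma^{-1}\norm{\jump q}_{0,\Gamma}^2\Bigr],
\end{equation}
which involves only one. The reason is that the background term controls the mismatch between the
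minimizers of the two phases.

\begin{lemma}\label{lem:jump}
Let $p\in L^2(\Om)$, let $q_i\in H^1(\Om_i)$ for $i=0,1,2$, and put $\En=\sum_{i=0}^2J_i(p,q_i)$.
There are $\hat q\in\widehat H$, obtained from $(q_1,q_2)$ by adding a constant to one component,
and $e\in H^1(\Om)$ such that
\begin{equation}\label{eq:jump}
  J(p,\hat q)\lesssim\En,\qquad e=\jump{\hat q}\ \text{ on }\Gamma,\qquad
  \tn e_{\ell,\Om}^2\lesssim\gamma\,\En .
\end{equation}
\end{lemma}

\begin{proof}
For $i=1,2$ let $w_i=q_i-q_0$ on $\Om_i$. Since $w_i=(p-q_0)-(p-q_i)$, $\nu_i\le\nu_0$ and
$\sigma_i\le\sigma_0$,
\[
  \norm{w_i}_{0,\Om_i}^2\le2\nu_0\En,\qquad |w_i|_{1,\Om_i}^2\le2\sigma_0\En .
\]
If $\delta_0\le1$, then $\nu_0=\gamma\ell$, and we put $c_i=0$. If $\delta_0>1$, then $\ell=1$ and
$\gamma=\sigma_0$; we let $c_i$ be the mean of $w_i$ and apply Poincar\'e's inequality on $\Om_i$.
In both cases
\[
  \tn{w_i-c_i}_{\ell,\Om_i}^2\lesssim\gamma\,\En,\qquad c_i^2\lesssim\nu_0\En .
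\]
Let $e=E_1(w_1-c_1)-E_2(w_2-c_2)$. Lemma~\ref{lem:standard}(a) gives the bound on $e$, and
$e=q_1-q_2-c$ on $\Gamma$, where $c=c_1-c_2$. Take $\hat q=(q_1-c,q_2)$ if $\nu_1=\nu_0$, and
$\hat q=(q_1,q_2+c)$ otherwise. The shift takes place in a phase of viscosity $\nu_0$, so
$J(p,\hat q)\lesssim\En+c^2/\nu_0\lesssim\En$.
\end{proof}

\begin{theorem}\label{thm:pressure}
For every $p\in Q$,
\[
  \norm p_\gamma\simeq\norm p_Q\simeq\sup_{v\in V}\frac{b(v,p)}{\norm v_V}\le\norm p_S .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:jump} to the three minimizers in~\eqref{eq:Qnorm}, so that $\En=\norm p_Q^2$.
By Lemma~\ref{lem:standard}(c), $\norm{\jump{\hat q}}_{0,\Gamma}^2\lesssim\gamma\En$. Therefore
$\norm p_\gamma\lesssim\norm p_Q$.

Next we observe that, after extension by zero,
\begin{equation}\label{eq:embed}
  \norm v_V^2\lesssim\nu_i|v|_{1,\Om_i}^2+\sigma_i\norm v_{0,\Om_i}^2
  \qquad\forall v\in H_0^1(\Om_i)^d,\quad i=0,1,2 .
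\end{equation}
For $i=1,2$ the interface term vanishes. For $i=0$ it is bounded by a multiple of
$\gamma\tn v_{\ell,\Om}^2$, and we use~\eqref{eq:gamma}. Lemma~\ref{lem:single}
and~\eqref{eq:embed} yield $\norm p_Q\lesssim\sup_v b(v,p)/\norm v_V$.

Finally, \eqref{eq:green} and the Cauchy--Schwarz inequality give
$|b(v,p)|\le\sqrt d\,\norm p_\gamma\norm v_V$, which closes the chain of equivalences. The last
inequality in the statement holds because $a(v,v)\le\norm v_V^2$.
\end{proof}

\subsection{Robust preconditioning for the Stokes interface problem}

It remains to control the interface term of~\eqref{eq:Vnorm} on divergence-free fields. For this
step, and only for it, we need some regularity of the normal.

\begin{assumption}\label{ass:interface}
There are $t_\Gamma>0$ and $C_\Gamma\ge1$ with the following property. For $0<t\le t_\Gamma$, the
interface is, up to a set of surface measure zero, a finite disjoint union of measurable cells $G$.
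Each cell contains a point $x_G$ such that
\[
  \partial\Om_1\cap U(x_G,t)\subset G\subset U(x_G,C_\Gamma t),\qquad
  |n(x)-n(y)|\le C_\Gamma t\quad\text{for a.e. }x,y\in G .
\]
\end{assumption}

The assumption holds for polyhedral partitions: triangulate $\Gamma$, subdivide uniformly, and take
the open simplices and their barycenters. It also holds for closed $C^{1,1}$ interfaces in $\Om$:
take the Voronoi cells of a maximal $2t$-separated subset of $\Gamma$.

\begin{theorem}\label{thm:cont}
Let Assumption~\ref{ass:interface} hold. In the norms~\eqref{eq:Vnorm} and~\eqref{eq:Qnorm}, the
operator $\mathcal A\colon V\times Q\to(V\times Q)^*$ and its inverse are bounded independently of
$\nu_1,\nu_2,\rho_1,\rho_2$ and $\tau$.
\end{theorem}

\begin{proof}
We use Brezzi's theorem~\cite{BBF}. The form $a$ is bounded with constant one.
Theorem~\ref{thm:pressure} gives the boundedness of $b$ and the inf-sup condition. Coercivity on the
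kernel amounts to
\begin{equation}\label{eq:coer}
  \gamma\norm{v\cdot n}_{0,\Gamma}^2\lesssim a(v,v)
\end{equation}
for divergence-free $v\in V$.

If $\nu_1\le\nu_2$, then~\eqref{eq:coer} holds for every $v\in V$. Indeed,
Lemma~\ref{lem:standard}(b),(c) and $\ell\le1$ give
\[
  \gamma\norm v_{0,\Gamma}^2\lesssim\gamma\tn v_{\ell,\Om_2}^2
  \lesssim\frac\gamma\ell\norm v_{0,\Om_2}^2+\gamma\ell\norm{\eps(v)}_{0,\Om_2}^2\le a(v,v).
\]

If $\nu_1>\nu_2$, then~\eqref{eq:coer} holds for every $v\in V$ that satisfies
\begin{equation}\label{eq:flux}
  |(v\cdot n,\phi)_\Gamma|\lesssim\norm v_{0,\Om_2}|\phi|_{1,\Om}
  +\norm{\eps(v)}_{0,\Om_1}\norm\phi_{0,\Om}\qquad\forall\phi\in H^1(\Om).
\end{equation}
Indeed, inserting~\eqref{eq:flux} in Lemma~\ref{lem:normal} and using~\eqref{eq:gamma} with
$\nu_0=\nu_1$, we find
\[
  \gamma\norm{v\cdot n}_{0,\Gamma}^2
  \lesssim\frac\gamma\ell\norm v_{0,\Om_2}^2+\gamma\ell\norm{\eps(v)}_{0,\Om_1}^2\le a(v,v).
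\]
A divergence-free field satisfies~\eqref{eq:flux}, since
$(v\cdot n,\phi)_\Gamma=-(v,\nabla\phi)_{\Om_2}$.
\end{proof}

Define $A_\gamma$ on $V$ and $L_\gamma$ on $\widehat H/\R$ by
\begin{align*}
  \langle A_\gamma u,v\rangle&=a(u,v)+\gamma(u\cdot n,v\cdot n)_\Gamma,\\
  \langle L_\gamma q,\phi\rangle&=\sum_{i=1}^2\sigma_i^{-1}(\nabla q_i,\nabla\phi_i)_{\Om_i}
  +\gamma^{-1}(\jump q,\jump\phi)_\Gamma .
\end{align*}
The computation~\eqref{eq:dual} shows that $\nu I+L_\gamma^{-1}$ is the Riesz map
of~\eqref{eq:robin}. Theorems~\ref{thm:pressure} and~\ref{thm:cont} therefore imply, as
in~\cite{MW11}, that
\begin{equation}\label{eq:precond}
  \mathcal B\coloneqq\diag\bigl(A_\gamma^{-1},\ \nu I+L_\gamma^{-1}\bigr)
  \qquad\text{satisfies}\qquad\kappa(\mathcal B\mathcal A)\lesssim1 .
\end{equation}
Here $\kappa$ is the ratio of the largest to the smallest modulus in the spectrum.

\subsection{Condition number of the Cahouet--Chabard preconditioner}

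By Theorem~\ref{thm:pressure}, the loss incurred by~\eqref{eq:CC} is at most the cost of making
$\hat q$ continuous. The jump can be removed in either phase, and the cheaper choice turns out to be
optimal. Assumption~\ref{ass:interface} is not needed here.

\begin{theorem}\label{thm:cc}
With $K$ as in~\eqref{eq:K}, we have $\lambda_{\max}\simeq1$ and $\kappa(CS)\simeq K$. In
particular, $\kappa(CS)\lesssim1$ if $\nu_1\le\nu_2$.
\end{theorem}

\begin{proof}
Fix $0\ne p\in C_c^\infty(\Om_1)$. The choices $q=0$ and $q=p$ give
$\norm p_C^2\lesssim(\nu_1+\sigma_1)^{-1}$, and the test field $v=\nabla p$ gives
$\norm p_S^2\gtrsim(\nu_1+\sigma_1)^{-1}$. Hence $\lambda_{\max}\simeq1$ and
$\kappa(CS)\simeq\lambda_{\min}^{-1}$.

\emph{Upper bound.} For $p\in L^2(\Om)$, take $\hat q$ and $e$ from Lemma~\ref{lem:jump} with
$\En=\norm p_Q^2\lesssim\norm p_S^2$. We first remove the jump in a layer of the heavy phase. For
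$0<t\le\ell$, let $z=\max\{0,1-\dist(\cdot,\Gamma)/t\}\,e$. By Lemma~\ref{lem:standard}(c),
\begin{equation}\label{eq:z}
  z=\jump{\hat q}\ \text{ on }\Gamma,\qquad
  \tn z_{t,\Om}^2\lesssim t^{-1}\norm e_{0,\Om\cap\Gamma_t}^2+t\,|e|_{1,\Om}^2\lesssim\gamma\,\En .
\end{equation}
Thus $q=(\hat q_1,\hat q_2+z)$ belongs to $H^1(\Om)$, and
\begin{equation}\label{eq:layer}
  J(p,q)\lesssim\En+\Bigl(\frac t{\nu_2}+\frac1{\sigma_2t}\Bigr)\tn z_{t,\Om}^2
  \lesssim\Bigl(1+\frac{\ell t}{\delta_2^2}+\frac\ell t\Bigr)\En .
\end{equation}
The choice $t=\min\{\ell,\delta_2\}$ gives $\lambda_{\min}^{-1}\lesssim1+\ell/\delta_2$. If
$\nu_1\le\nu_2$, then $\ell\le\delta_2$ and $K\le2$, and the theorem is proved.

From now on let $\nu_1>\nu_2$. Then $K=1+\min\{\sigma_2/\sigma_1,\ell/\delta_2\}$. Removing the jump
in the light phase, that is, taking $q=(\hat q_1-e,\hat q_2)$, we get from~\eqref{eq:jump}
and~\eqref{eq:gamma}
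\[
  J(p,q)\lesssim\En+\nu_1^{-1}\norm e_{0,\Om}^2+\sigma_1^{-1}|e|_{1,\Om}^2
  \lesssim(1+\sigma_2/\sigma_1)\,\En .
\]
Together, the two estimates give $\lambda_{\min}^{-1}\lesssim K$.

\emph{Lower bound.} Let $s_0,c_0$ be the constants of Lemma~\ref{lem:test}, and put $s=s_0\ell$. If
$\delta_2>c_0s$, then $K\lesssim1\le\kappa(CS)$. Otherwise the pressure $\psi$ of that lemma
satisfies, because $\sigma_2\ell^2\le\nu_1$ and $\nu_2/\delta_2=\sigma_2\delta_2$,
\[
  \norm\psi_S^2\lesssim\frac1{\sigma_2\ell},\qquad
  \norm\psi_C^2\gtrsim\frac1{\sigma_1\ell+\sigma_2\delta_2}.
\]
Hence $\kappa(CS)\gtrsim K-1$. Since $\kappa(CS)\ge1$, the proof is complete.
\end{proof}

\begin{remark}[Comparison with augmentation]
Theorem~\ref{thm:cc} also yields a uniform preconditioner for every Lipschitz interface. Let primes
refer to the problem in which both viscosities equal $\nu_0$, and let
$\norm v_{+}^2=a(v,v)+\nu_0\norm{\dv v}_{0,\Om}^2\lesssim a'(v,v)$. Theorem~\ref{thm:cc}
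and~\eqref{eq:green} give
\[
  \norm p_{C'}\lesssim\norm p_{S'}\lesssim\sup_{v\in V}\frac{b(v,p)}{\norm v_+}\le\norm p_{C'},
\]
and $\norm v_+^2=a(v,v)$ on the kernel. So Brezzi's conditions hold uniformly for the norms
$\norm\cdot_+$ and $\norm\cdot_{C'}$. However, for $\nu_2\ll\nu_1$ the velocity block is then an
operator of nearly incompressible elasticity in $\Om_2$. The preconditioner~\eqref{eq:precond}
changes $A$ on $\Gamma$ only.
\end{remark}

\section{Finite element discretization and discrete preconditioner}\label{sec:fem}

Let the domains be polyhedral, so that Assumption~\ref{ass:interface} holds. Let $\mathcal T_h$ be a
conforming, shape-regular simplicial mesh in which each simplex lies in $\overline\Om_1$ or in
$\overline\Om_2$. We write $h_T$ and $h_F$ for the diameters of simplices and faces, and
$h=\max_Th_T\le1$. Let $X_h$ be the space of continuous piecewise linear functions, and set
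\[
  Q_h=X_h/\R,\qquad X_{i,h}=X_h|_{\Om_i},\qquad\widehat X_h=X_{1,h}\times X_{2,h} .
\]
The space $V_h\subset V$ is either the MINI velocity space or the continuous piecewise quadratic
Taylor--Hood space. In the second case we assume that each simplex has a vertex in
$\Om_1\cup\Om_2$.

\begin{problem}\label{prob:discrete}
Given $f\in V^*$, find $(u_h,p_h)\in V_h\times Q_h$ such that
\[
  a(u_h,v_h)+b(v_h,p_h)=\langle f,v_h\rangle\quad\forall v_h\in V_h,\qquad
  b(u_h,q_h)=0\quad\forall q_h\in Q_h .
\]
\end{problem}

We use three known families of operators. First, for $i=0,1,2$ there is a Fortin operator
$\Pi_i\colon H_0^1(\Om_i)^d\to V_h\cap H_0^1(\Om_i)^d$ with
\begin{equation}\label{eq:fortin}
  b(v-\Pi_iv,q_h)=0\quad\forall q_h\in X_h,\qquad
  \norm{\Pi_iv}_{0,\Om_i}\lesssim\norm v_{0,\Om_i},\qquad |\Pi_iv|_{1,\Om_i}\lesssim|v|_{1,\Om_i} .
\end{equation}
See~\cite[Section~4]{MSW} for the MINI element and~\cite[Section~2.5]{DST} for the Taylor--Hood
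element. Neither construction needs quasi-uniformity.

Second, let $I_i\colon L^2(\Om_i)\to X_{i,h}$ be the variant of the Scott--Zhang
projection~\cite{SZ} that computes each nodal value from one adjacent $d$-simplex in
$\overline\Om_i$. It satisfies
\begin{equation}\label{eq:SZ}
  \norm{I_iw}_{0,\Om_i}\lesssim\norm w_{0,\Om_i},\qquad
  |I_iw|_{1,\Om_i}^2+\sum_{T\subset\overline\Om_i}h_T^{-2}\norm{w-I_iw}_{0,T}^2\lesssim|w|_{1,\Om_i}^2 .
\end{equation}
At the vertices of $\overline\Om_1$ we select the same simplices for $I_0$ as for $I_1$, so that
$I_0w=I_1w$ on $\Om_1$.

Third, let $Z\colon H^1(\Om)\to X_h$ be a Scott--Zhang projection that uses an interface face at
each vertex of $\overline\Gamma$. It satisfies the second estimate in~\eqref{eq:SZ} on $\Om$, and
it preserves continuous piecewise linear traces on $\Gamma$. Note that vertex patches in a Lipschitz
domain are connected through faces, so every vertex shared by the two phases lies on an interface
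face.

On each interface face $F$ we define the discrete weight by
\begin{equation}\label{eq:gammah}
  \frac1{\gamma_h}\coloneqq\frac1\gamma+\frac{h_F}{\nu_0}.
\end{equation}
Let $P\colon\widehat X_h\to X_h$ keep all nodal values away from $\overline\Gamma$ and, on
$\overline\Gamma$, take the value from the less viscous phase (from $\Om_2$ if $\nu_1=\nu_2$). Then
$q-Pq$ is supported in a phase of viscosity $\nu_0$. Its nodal values there are $\pm\jump q$ on
$\overline\Gamma$ and zero elsewhere. By scaling,
\begin{equation}\label{eq:P}
  \norm{\nu^{-1/2}(q-Pq)}_{0,\Om}^2\lesssim\sum_{F\subset\overline\Gamma}\frac{h_F}{\nu_0}
  \norm{\jump q}_{0,F}^2\le\norm{\gamma_h^{-1/2}\jump q}_{0,\Gamma}^2\qquad\forall q\in\widehat X_h .
\end{equation}
The discrete norms are
\begin{align}
  \norm{v_h}_{V,h}^2&\coloneqq a(v_h,v_h)+\norm{\gamma_h^{1/2}v_h\cdot n}_{0,\Gamma}^2,\label{eq:Vh}\\
  \norm{p_h}_{\gamma,h}^2&\coloneqq\min_{q\in\widehat X_h}\Bigl[\norm{\nu^{-1/2}(p_h-Pq)}_{0,\Om}^2
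  +\sum_{i=1}^2\sigma_i^{-1}|q_i|_{1,\Om_i}^2+\norm{\gamma_h^{-1/2}\jump q}_{0,\Gamma}^2\Bigr].
  \label{eq:Qh}
\end{align}

\begin{lemma}\label{lem:jumph}
Let $p_h\in X_h$ and $\En=\norm{p_h}_Q^2$. Then
\begin{equation}\label{eq:infsuph}
  \norm{p_h}_Q\lesssim\sup_{v_h\in V_h}\frac{b(v_h,p_h)}{\norm{v_h}_V}.
\end{equation}
Moreover, there are $\hat q\in\widehat X_h$ and $e\in H^1(\Om)$ that satisfy~\eqref{eq:jump} and
$\norm{\gamma_h^{-1/2}\jump{\hat q}}_{0,\Gamma}^2\lesssim\En$.
\end{lemma}

\begin{proof}
By~\eqref{eq:fortin}, the suprema in Lemma~\ref{lem:single} may be restricted to
$V_h\cap H_0^1(\Om_i)^d$ when $p=p_h$. Then~\eqref{eq:embed} gives~\eqref{eq:infsuph}.

Let $q_0,q_1,q_2$ be the minimizers in~\eqref{eq:Qnorm}. Since $p_h-I_iq_i=I_i(p_h-q_i)$,
\eqref{eq:SZ} implies $J_i(p_h,I_iq_i)\lesssim J_i(p_h,q_i)$. Lemma~\ref{lem:jump}, applied to
$q_0$, $I_1q_1$ and $I_2q_2$, provides $\hat q\in\widehat X_h$ and $e$. As before,
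$\gamma^{-1}\norm{\jump{\hat q}}_{0,\Gamma}^2\lesssim\En$. Because $p_h$ is continuous,
$\jump{\hat q}=\jump{\hat q-p_h}$, and the inverse trace inequality gives
\[
  \sum_{F\subset\overline\Gamma}\frac{h_F}{\nu_0}\norm{\jump{\hat q}}_{0,F}^2
  \lesssim\nu_0^{-1}\norm{\hat q-p_h}_{0,\Om}^2\le J(p_h,\hat q)\lesssim\En .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:disc}
In the norms~\eqref{eq:Vh} and~\eqref{eq:Qh}, Problem~\ref{prob:discrete} satisfies Brezzi's
conditions with constants that depend only on the domains and on the shape regularity of
$\mathcal T_h$.
\end{theorem}

\begin{proof}
The form $a$ is again bounded with constant one. By~\eqref{eq:P},
\[
  \norm{p_h}_{\gamma,h}^2\simeq\min_{q\in\widehat X_h}
  \Bigl[J(p_h,q)+\norm{\gamma_h^{-1/2}\jump q}_{0,\Gamma}^2\Bigr].
\]
With~\eqref{eq:green}, this shows $|b(v_h,p_h)|\lesssim\norm{v_h}_{V,h}\norm{p_h}_{\gamma,h}$. With
Lemma~\ref{lem:jumph}, it shows $\norm{p_h}_{\gamma,h}\lesssim\norm{p_h}_Q$. Since
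$\gamma_h\le\gamma$, the inf-sup condition follows from~\eqref{eq:infsuph}.

For coercivity it suffices to prove~\eqref{eq:coer} for $v_h\in V_h$ with $b(v_h,q_h)=0$ for all
$q_h\in X_h$. By the proof of Theorem~\ref{thm:cont}, we only have to check~\eqref{eq:flux}. For
$\phi\in H^1(\Om)$ we have $(\dv v_h,I_0\phi)_\Om=0$, and therefore
\[
  -(v_h\cdot n,\phi)_\Gamma=(v_h,\nabla\phi)_{\Om_2}+(\dv v_h,\phi-I_0\phi)_{\Om_2}
  -(\dv v_h,I_0\phi)_{\Om_1}.
\]
The inverse inequality $h_T\norm{\dv v_h}_{0,T}\lesssim\norm{v_h}_{0,T}$ and~\eqref{eq:SZ} bound the
first two terms by a multiple of $\norm{v_h}_{0,\Om_2}|\phi|_{1,\Om}$. The $L^2$ stability of $I_0$
bounds the third by a multiple of $\norm{\eps(v_h)}_{0,\Om_1}\norm\phi_{0,\Om}$.
\end{proof}

\subsection{Linear system and realization of the preconditioner}

Let $\mat A$ and $\mat B$ be the matrices of $a$ and $b$, and let $\mat P$ be the matrix of $P$,
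whose entries are zeros and ones. Let $\mat N$, $\mat M$ and $\mat L$ be the matrices of the forms
\[
  (\gamma_hu\cdot n,v\cdot n)_\Gamma,\qquad(\nu^{-1}p,\phi)_\Om,\qquad
  \sum_{i=1}^2\sigma_i^{-1}(\nabla q_i,\nabla\phi_i)_{\Om_i}+(\gamma_h^{-1}\jump q,\jump\phi)_\Gamma
\]
on $V_h$, $X_h$ and $\widehat X_h$, respectively. The system matrix and the preconditioner are
\begin{equation}\label{eq:precondh}
  \mathbb A=\begin{bmatrix}\mat A&\mat B^\top\\\mat B&0\end{bmatrix},\qquad
  \mathbb B=\diag\Bigl((\mat A+\mat N)^{-1},\ \mat M^{-1}+\mat P\mat L^\dagger\mat P^\top\Bigr),
\end{equation}
where $\dagger$ denotes the pseudoinverse. The kernel of $\mat L$ consists of the global constants,
and $P$ preserves them. Hence $\mat P^\top$ maps $Q_h^*$ into the range of $\mat L$.

Maximizing independently over $p_h-Pq$ and $q$, as in~\eqref{eq:dual}, shows that the second block
of $\mathbb B$ is the Riesz map of~\eqref{eq:Qh}. Theorem~\ref{thm:disc} thus gives
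\[
  \kappa(\mathbb B\mathbb A)\lesssim1\qquad\text{on }V_h\times Q_h .
\]
Consequently, the number of MinRes iterations needed for a fixed reduction of the preconditioned
residual is bounded independently of $\nu_1,\nu_2,\rho_1,\rho_2,\tau$ and $h$. As
with~\eqref{eq:CC}, each application requires one velocity solve, one mass solve and one scalar
diffusion solve. The only additional unknowns are the doubled interface vertices in the diffusion
solve.

\subsection{The discrete Cahouet--Chabard preconditioner}

The discrete form of~\eqref{eq:CC} is $\mat C=\mat M^{-1}+\mat L_c^\dagger$, where $\mat L_c$ is the
matrix of $((\tau\rho)^{-1}\nabla q,\nabla\phi)_\Om$ on $X_h$. Let
$\mat S=\mat B\mat A^{-1}\mat B^\top$. As in~\eqref{eq:kappa}, the extreme eigenvalues
$\lambda_{\min,h}$ and $\lambda_{\max,h}$ of $\mat C\mat S$ on $Q_h$ are the extreme values of
$\norm{p_h}_{S,h}^2/\norm{p_h}_{C,h}^2$, where
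\[
  \norm{p_h}_{S,h}^2\coloneqq\sup_{v_h\in V_h}\frac{b(v_h,p_h)^2}{a(v_h,v_h)}\le\norm{p_h}_S^2,\qquad
  \norm{p_h}_{C,h}^2\coloneqq\min_{q\in X_h}J(p_h,q)\ge\norm{p_h}_C^2 .
\]
In particular, $\lambda_{\max,h}\le d$.

\begin{theorem}\label{thm:cch}
\begin{enumerate}
\item[(a)] On every mesh as above,
\[
  \kappa(\mat C\mat S)\le d\,\lambda_{\min,h}^{-1}
  \lesssim1+\min\Bigl\{\frac{\rho_2}{\rho_1},\frac{\nu_1}{\nu_2}\Bigr\}.
\]
\item[(b)] If the mesh is quasi-uniform and $h\le h_0$, where $h_0>0$ depends only on the domains
and the shape regularity, then $\lambda_{\max,h}\simeq1$ and
\[
  \kappa(\mat C\mat S)\simeq K_h\coloneqq1+\min\biggl\{\frac{\rho_2}{\rho_1},\ \frac{\nu_1}{\nu_2},\
  \frac{\delta_1^2}{h^2},\ \frac{\ell(\delta_2+h)}{\delta_2^2}\biggr\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (a).} Suppose first that $\nu_1\le\nu_2$. For $q\in H^1(\Om)$, the functional $J$ is then
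the sum of the background functional and a nonnegative excess on $\Om_1$:
\[
  J(p,q)=J_0(p,q)+(\nu_1^{-1}-\nu_2^{-1})\norm{p-q}_{0,\Om_1}^2
  +(\sigma_1^{-1}-\sigma_2^{-1})|q|_{1,\Om_1}^2 .
\]
The projection $I_0$ is stable on $\Om$ and, since it agrees with $I_1$ there, on $\Om_1$. Hence
$J(p_h,I_0q)\lesssim J(p_h,q)$. Using~\eqref{eq:layer} with $t=\ell\le\delta_2$, and
then~\eqref{eq:infsuph}, we obtain
\[
  \norm{p_h}_{C,h}\lesssim\norm{p_h}_C\lesssim\norm{p_h}_Q\lesssim\norm{p_h}_{S,h}.
\]

If $\nu_1>\nu_2$, increase either $\nu_2$ to $\nu_1$ or $\sigma_1$ to $\sigma_2$, and let $\theta$
be the factor of increase. The new problem, marked by primes, falls under the first case, after
exchanging the labels if $\sigma_1$ was increased. Since $J\le\theta J'$ and $a\le a'$,
\[
  \norm{p_h}_{C,h}^2\le\theta\norm{p_h}_{C',h}^2\lesssim\theta\norm{p_h}_{S',h}^2
  \le\theta\norm{p_h}_{S,h}^2 .
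\]

\emph{Part (b), largest eigenvalue.} For $h\le h_0$ there is a vertex in $\Om_1$. Let $p_h$ be its
hat function. The choices $q=0$ and $q=p_h$ give
$\norm{p_h}_{C,h}^2\lesssim h^d/(\nu_1+\sigma_1h^2)$. Let $\beta_T$ be the bubble function of a
simplex in the support of $p_h$. Testing with $\Pi_1(\beta_T\nabla p_h)$ gives
$\norm{p_h}_{S,h}^2\gtrsim h^d/(\nu_1+\sigma_1h^2)$. Thus $\lambda_{\max,h}\simeq1$ and
$\kappa(\mat C\mat S)\simeq\lambda_{\min,h}^{-1}$. If $\nu_1\le\nu_2$, the claim follows from (a),
so let $\nu_1>\nu_2$.

\emph{Upper bound.} Part (a) accounts for the first two entries of the minimum. Given $p_h\in X_h$,
take $\hat q$ and $e$ from Lemma~\ref{lem:jumph}, with
$\En=\norm{p_h}_Q^2\lesssim\norm{p_h}_{S,h}^2$. The function $\hat q-P\hat q$ is supported in
$\overline\Om_1$. An inverse inequality and~\eqref{eq:P} give the third entry:
\[
  J(p_h,P\hat q)\lesssim\En+\Bigl(\frac1{\nu_1}+\frac1{\sigma_1h^2}\Bigr)
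  \norm{\hat q-P\hat q}_{0,\Om_1}^2\lesssim\Bigl(1+\frac{\delta_1^2}{h^2}\Bigr)\En .
\]
If $h>\ell$, then $\ell=\delta_0$, and the fourth entry is at least
$\delta_0^2/\delta_2^2=\nu_1/\nu_2$, so it is redundant. If $h\le\ell$, take $z$
from~\eqref{eq:z} with $t=\min\{\ell,\delta_2+h\}$. Since $t\ge h$, we have
$\tn{Zz}_{t,\Om}\lesssim\tn z_{t,\Om}$, and $Zz=\jump{\hat q}$ on $\Gamma$. Hence
$q=(\hat q_1,\hat q_2+Zz)$ lies in $X_h$ and satisfies~\eqref{eq:layer}. This gives the fourth entry,
because
\[
  \frac{\ell t}{\delta_2^2}+\frac\ell t\le1+2\,\frac{\ell(\delta_2+h)}{\delta_2^2}.
\]

\emph{Lower bound.} Let $h_0\le c_0s_0$, and let $\psi\in X_h$ be the pressure of
Lemma~\ref{lem:test} for $s=\max\{s_0\ell,h/c_0\}\simeq\max\{\ell,h\}$. If $\delta_2>c_0s$, then
$\delta_2>h$ and $\delta_2\gtrsim\ell$, so $K_h\lesssim1$. Otherwise~\eqref{eq:test3} applies. For
$q\in X_h$ we may also insert the inverse trace inequality
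$\norm{\psi-q}_{0,\Gamma}^2\lesssim h^{-1}\nu_2J_2(\psi,q)$ in~\eqref{eq:test2}. The better of the
two estimates reads
\[
  1\lesssim\Bigl(\sigma_1s+\frac{\nu_2}{\delta_2+h}\Bigr)\norm\psi_{C,h}^2 .
\]
Together with~\eqref{eq:test1}, this yields
\[
  \lambda_{\min,h}^{-1}\gtrsim\min\Bigl\{\sigma_2s,\frac{\nu_1}s\Bigr\}\,
  \min\Bigl\{\frac1{\sigma_1s},\frac{\delta_2+h}{\nu_2}\Bigr\}.
\]
If $h\le\ell$, the first factor is equivalent to $\sigma_2\ell$, and the product is equivalent to the
smaller of the first and fourth entries. If $h>\ell=\delta_0$, the first factor is equivalent to
$\nu_1/h$, and the product is at least a multiple of the smaller of the second and third entries. In
both cases $\kappa(\mat C\mat S)\gtrsim K_h-1$. As $\kappa(\mat C\mat S)\ge1$, the claim follows.
\end{proof}

\begin{remark}
For $\nu_1>\nu_2$ and $\tau=\nu_1/(\rho_2h^2)$ we have $\ell=h$ and
$K_h=1+\min\{\rho_2/\rho_1,\nu_1/\nu_2\}$. So the bound in (a) is attained on every sufficiently fine
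quasi-uniform mesh. The eigenvalues of $\diag(\mat A^{-1},\mat C)\mathbb A$ other than $1$ are
$\frac12(1\pm\sqrt{1+4\lambda})$, where $\lambda$ runs through the eigenvalues of $\mat C\mat S$.
The condition number of the full preconditioned system is therefore also equivalent to $K_h$,
whereas it is bounded for~\eqref{eq:precondh}.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

Adding a fictitious background contribution to the pressure norms of the two phases gives an inf-sup
condition that is uniform in all coefficients. From it we have obtained matching upper and lower
bounds for the two-phase Cahouet--Chabard preconditioner, and a modification on the interface that is
robust in every regime.

The constants depend on the shape of the two phases, which we have assumed connected. The discrete
results concern fitted meshes and continuous pressures. They remain valid when the diagonal blocks are
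replaced by uniformly spectrally equivalent approximations, but we have not constructed multilevel
methods with this property, and we report no numerical experiments. Such solvers, unfitted meshes, and
flows with many droplets are natural next steps.

\appendix
\section{Auxiliary results}\label{sec:aux}

\begin{lemma}[Normal trace]\label{lem:normal}
Under Assumption~\ref{ass:interface}, for every $\ell\in(0,1]$ and $v\in H^1(\Om_1)^d$,
\[
  \norm{v\cdot n}_{0,\Gamma}\lesssim\ell^{1/2}\norm{\eps(v)}_{0,\Om_1}
  +\sup_{\phi\in H^1(\Om)}\frac{(v\cdot n,\phi)_\Gamma}{\tn\phi_{\ell,\Om}} .
\]
\end{lemma}

\begin{proof}
Take the cells $G$ for some $t\le\min\{t_\Gamma,1/C_\Gamma\}$. The points $x_G$ are at mutual
distance at least $t$. Hence the functions $\beta_G(x)=\max\{0,1-2|x-x_G|/t\}$ do not overlap, and
the balls $U(x_G,2C_\Gamma t)$ have bounded overlap. On $\Gamma$ the function $\beta_G$ vanishes
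outside $G$. Since $\Om_1$ is Lipschitz, $\int_G\beta_G\simeq|G|\simeq t^{d-1}$.

For $u\in L^2(\Gamma)$, let $\pi u$ be equal on $G$ to the weighted mean
$u_G=\int_Gu\beta_G/\int_G\beta_G$. This operator is uniformly bounded on $L^2(G)$ and preserves
constants, so
\begin{equation}\label{eq:pi1}
  \norm{u-\pi u}_{0,G}\lesssim\inf_{c\in\R}\norm{u-c}_{0,G}.
\end{equation}
The function $\phi=\sum_Gu_G\beta_G$ satisfies $(u,\phi)_\Gamma\simeq\norm{\pi u}_{0,\Gamma}^2$ and
$\tn\phi_{t,\Om}\lesssim\norm{\pi u}_{0,\Gamma}$. Therefore
\begin{equation}\label{eq:pi2}
  \norm{\pi u}_{0,\Gamma}\lesssim\sup_{\phi\in H^1(\Om)}\frac{(u,\phi)_\Gamma}{\tn\phi_{t,\Om}} .
\end{equation}

Write $v=r+w$ as in Lemma~\ref{lem:standard}(b), and let $n_G$ be the mean of $n$ on $G$. We split
$w\cdot n=w\cdot(n-n_G)+w\cdot n_G$ and use~\eqref{eq:pi1} and Lemma~\ref{lem:standard}(d). Summing
over the cells gives
\[
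  \norm{(I-\pi)(w\cdot n)}_{0,\Gamma}^2\lesssim t^2\norm w_{0,\Gamma}^2+t\,|w|_{1,\R^d}^2
  \lesssim t\,\norm{\eps(v)}_{0,\Om_1}^2 .
\]
The space of rigid motions is finite-dimensional. Hence there is a rigid motion $r'$ with
$r'\cdot n=r\cdot n$ on $\Gamma$ and $\norm{r'}_{W^{1,\infty}(\Om)}\lesssim\norm{r\cdot n}_{0,\Gamma}$.
The oscillation of $r'\cdot n$ on a cell is at most a multiple of $t\norm{r'}_{W^{1,\infty}(\Om)}$, so
\[
  \norm{(I-\pi)(r\cdot n)}_{0,\Gamma}\lesssim t\norm{r\cdot n}_{0,\Gamma}
  \lesssim t\norm{v\cdot n}_{0,\Gamma}+t\norm{\eps(v)}_{0,\Om_1}.
\]
Combining these two estimates with~\eqref{eq:pi2}, we obtain
\[
  \norm{v\cdot n}_{0,\Gamma}\lesssim t^{1/2}\norm{\eps(v)}_{0,\Om_1}
  +\sup_{\phi\in H^1(\Om)}\frac{(v\cdot n,\phi)_\Gamma}{\tn\phi_{t,\Om}}+t\norm{v\cdot n}_{0,\Gamma}.
\]
Choose $t=t_1\ell$, with a geometric constant $t_1$ so small that the last term can be absorbed. Then
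$\tn\cdot_{t,\Om}\simeq\tn\cdot_{\ell,\Om}$, and the lemma follows.
\end{proof}

\begin{lemma}[Test pressures]\label{lem:test}
There are $s_0,c_0\in(0,1]$, independent of the coefficients and of $h$, such that for every
$0<s\le s_0$ there is a nonconstant $\psi\in H^1(\Om)$ with
\begin{align}
  \norm\psi_S^2&\lesssim\frac1{\sigma_2s}+\frac s{\nu_1},\label{eq:test1}\\
  1&\lesssim\sigma_1s\,J(\psi,q)+\norm{\psi-q}_{0,\Gamma}^2&&\forall q\in H^1(\Om),\label{eq:test2}\\
  1&\lesssim\Bigl(\sigma_1s+\frac{\nu_2}{\delta_2}\Bigr)J(\psi,q)
  &&\forall q\in H^1(\Om),\quad\text{provided }\delta_2\le c_0s.\label{eq:test3}
\end{align}
In the setting of Section~\ref{sec:fem}, one can take $\psi\in X_h$ if $h\le c_0s$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Gamma$ and let $m=d(d+1)/2+2$. Near $x_0$ the interface is a Lipschitz graph. Hence there
are $s_0$ and $c\le1/4$ such that, for $s\le s_0$, we have $U(x_0,s)\subset\Om$, and
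$\Gamma\cap U(x_0,s/2)$ contains points $x_1,\dots,x_m$ at mutual distance at least $4cs$. Let
\[
  \beta_k(x)=\max\{0,1-|x-x_k|/(cs)\}.
\]
In the discrete case we take $c_0\le c/4$ and replace $\beta_k$ by its nodal interpolant. In either
case the $\beta_k$ have disjoint supports in $U(x_0,s)$, and they satisfy $0\le\beta_k\le1$,
$|\nabla\beta_k|\lesssim1/s$, and $\beta_k\ge1/2$ on $U(x_k,cs/4)$. Thus every
$\psi=\sum_k\alpha_k\beta_k$ obeys
\[
  \tn\psi_{s,\Om}^2\lesssim s^{d-1}\sum_k\alpha_k^2\lesssim\norm\psi_{0,\Gamma}^2 .
\]
We impose the $m-1$ linear conditions
\[
  (\psi,1)_\Gamma=0,\qquad(\psi,r\cdot n)_\Gamma=0\quad\text{for all rigid motions }r,
\]
and normalize a nonzero solution by $\norm\psi_{0,\Gamma}=1$. Then
$\norm\psi_{0,\Om}\lesssim s^{1/2}$ and $|\psi|_{1,\Om}\lesssim s^{-1/2}$.

Let $v\in V$, and write $v=r+w$ on $\Om_1$ as in Lemma~\ref{lem:standard}(b). For every constant
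vector $\xi$ we have $(\psi,v\cdot n)_\Gamma=(\psi,(w-\xi)\cdot n)_\Gamma$.
Lemma~\ref{lem:standard}(d) then gives
$|(\psi,v\cdot n)_\Gamma|\lesssim s^{1/2}\norm{\eps(v)}_{0,\Om_1}$. Formula~\eqref{eq:green} with
$p=\psi$ and $q=(0,\psi)$ yields
\begin{align*}
  |b(v,\psi)|&\le|(\psi,\dv v)_{\Om_1}|+|(\nabla\psi,v)_{\Om_2}|+|(\psi,v\cdot n)_\Gamma|\\
  &\lesssim s^{1/2}\norm{\eps(v)}_{0,\Om_1}+s^{-1/2}\norm v_{0,\Om_2},
\end{align*}
which proves~\eqref{eq:test1}.

Let $q\in H^1(\Om)$, and let $\bar q$ be its mean on $\Om_1$. Since $(\psi,1)_\Gamma=0$,
Lemma~\ref{lem:standard}(d) applied to $E_1(q-\bar q)$ and Poincar\'e's inequality give
$|(\psi,q)_\Gamma|\lesssim s^{1/2}|q|_{1,\Om_1}$. Now~\eqref{eq:test2} follows from
$1=(\psi,q)_\Gamma+(\psi,\psi-q)_\Gamma$.

Finally, let $\delta_2\le c_0s$. Lemma~\ref{lem:standard}(c) and $\sigma_2\delta_2=\nu_2/\delta_2$
give
\[
  \norm{\psi-q}_{0,\Gamma}^2\lesssim\tn{\psi-q}_{\delta_2,\Om_2}^2
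  \lesssim\frac{\nu_2}{\delta_2}J_2(\psi,q)+\frac{\delta_2}s .
\]
Insert this in~\eqref{eq:test2}. None of the constants depends on $c_0$, so for $c_0$ small enough the
term $\delta_2/s\le c_0$ can be absorbed. This proves~\eqref{eq:test3}.
\end{proof}

\end{document}
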